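\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The maximal volume product of finite dimensional Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Finite metric space, Volume product, Lipschitz-free space, Lipschitz polytope, Blaschke--Santal\'o inequality}

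\subjclass[2020]{Primary: 52A40; Secondary: 52A38, 52A21, 46B20}

\begin{abstract}
Let $\PP_n$ be the supremum of the volume product of the unit ball of the Lipschitz-free space $\FF(M)$, taken over all metric spaces $M$ with $n+1$ points. We prove that $\frac45(4.526)^n\le n!\,\PP_n\le(5.087)^n$ for every $n\ge1$. The upper bound is exponentially smaller than the one given by the Blaschke--Santal\'o inequality, whose base is $2\pi$. The lower bound comes from the metric $d(i,j)=4+|i-j|$. We also show that if any point is deleted from a maximizer, then the remaining space has at least half of the maximal volume product for its size.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M=\{a_0,\dots,a_n\}$, $n\ge1$, be a metric space with base point $a_0$ and distances $d_{i,j}=d(a_i,a_j)$. The real functions on $M$ that vanish at $a_0$, normed by their Lipschitz constant, form the Banach space $\Lip_0(M)$. Writing $f_i=f(a_i)$, so that $f_0=0$, we regard its unit ball as the polytope
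\[
B_{\Lip_0(M)}=\{f\in\RR^n: f_i-f_j\le d_{i,j}\text{ for all }0\le i\ne j\le n\}.
\]
The Lipschitz-free space $\FF(M)$ is $\RR^n$ with the dual norm $\norm{x}=\max\{\langle f,x\rangle: f\in B_{\Lip_0(M)}\}$. If $e_1,\dots,e_n$ is the standard basis and $e_0=0$, then
\[
B_{\FF(M)}=B_{\Lip_0(M)}^\circ=\conv\left\{\frac{e_i-e_j}{d_{i,j}}:0\le i\ne j\le n\right\},
\]
where $K^\circ$ stands for the polar of $K$. For $x\in\RR^n$ we always put $x_0=-(x_1+\dots+x_n)$, so that $x$ is a measure of total mass zero on $M$. Background on these spaces can be found in \cite{We}.

The volume product of a symmetric convex body $K\subset\RR^n$ is the linear invariant $\PP(K)=|K||K^\circ|$, where $|\cdot|$ is the Lebesgue measure; see the survey \cite{FMZ}. By the Blaschke--Santal\'o inequality it is largest for the Euclidean ball $B_2^n$, and $(n!\,\PP(B_2^n))^{1/n}\to2\pi$. Mahler conjectured that its smallest value is $4^n/n!$.

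Alexander, Fradelizi, Garc\'ia-Lirola and Zvavitch \cite{AFGZ} initiated the study of the extreme values of
\[
\PP(M):=|B_{\FF(M)}|\,|B_{\Lip_0(M)}|
\]
for a fixed number of points. They proved Mahler's inequality for some classes of metric spaces, and they determined when $B_{\FF(M)}$ is a Hanner polytope. A proof of Mahler's conjecture for all symmetric bodies, with the Hanner polytopes as the only equality cases, has since been given in a preprint of OpenAI \cite{OA}. Together with \cite{AFGZ}, this identifies the minimum of $\PP(M)$ and all the minimizers. We do not use that result.

The problem of the maximum was also raised in \cite{AFGZ}, and it is the subject of this paper. Put
\[
\PP_n=\sup\{\PP(M): M\text{ is a metric space with }n+1\text{ points}\}.
\]
It is proved in \cite[Section~5.1]{AFGZ} that $\PP_2=9$, and that in every dimension a maximizer has only strict triangle inequalities and a simplicial ball $B_{\FF(M)}$. These results describe the shape of a maximizer, but they do not estimate $\PP_n$ for large $n$.

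There is a natural constant that measures the size of $\PP_n$. If $M_1$ and $M_2$ have $n_1+1$ and $n_2+1$ points, and $M_1\diamond M_2$ is obtained by gluing them at their base points, then \cite[Section~3.1]{AFGZ}
\begin{equation}\label{eq:diamond}
(n_1+n_2)!\,\PP(M_1\diamond M_2)=n_1!\,\PP(M_1)\cdot n_2!\,\PP(M_2).
\end{equation}
Hence $n!\,\PP_n$ is supermultiplicative, and by Fekete's lemma
\[
\gamma:=\lim_{n\to\infty}(n!\,\PP_n)^{1/n}=\sup_{n\ge1}\,(n!\,\PP_n)^{1/n}.
\]
Thus $\gamma$ is the best constant in the inequality $\PP(M)\le\gamma^n/n!$.

The Blaschke--Santal\'o inequality gives $\gamma\le2\pi$. Winter's recent bound for the volume product in terms of the number of flags \cite{Wi}, combined with the face numbers found by Gordon and Petrov \cite{GP}, gives only $\gamma\le8$. In the other direction, the equilateral space $K_{n+1}$ satisfies $n!\,\PP(K_{n+1})=(n+1)\binom{2n}{n}$ by \cite[Section~5.2]{AFGZ}, and the case $n=4$ yields $\gamma\ge350^{1/4}$. To our knowledge, nothing better than
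\[
4.325\ldots\le\gamma\le6.283\ldots
\]
has been available. We improve both estimates. Let
\[
\kappa=\int_0^\infty e^{-\frac t2-\frac{t^2}{2\pi}}\,dt=\frac{\pi}{\sqrt2}\,e^{\pi/8}\erfc\sqrt{\pi/8}=1.2353\ldots,
\]
and let $z=5.3175\ldots$ be the first positive zero of the derivative of the Bessel function $J_4$ \cite[Table~9.5]{AS}.

\begin{theorem}\label{th:main}
For every $n\ge1$,
\[
\frac45\left(\frac{128}{z^2}\right)^n\le n!\,\PP_n\le\frac1\kappa\left(\frac{2\pi}{\kappa}\right)^n.
\]
In particular, $4.526<\gamma<5.087$.
\end{theorem}

So the volume product of every Lipschitz-free space of large finite dimension is exponentially smaller than that of the Euclidean space. We do not determine $\gamma$, nor $\PP_n$ for any $n\ge3$, and we do not expect either bound to be sharp.

Section~\ref{sec:upper} contains the proof of the upper bound. We deform the norm of $\FF(M)$, one point of $M$ at a time, into a convex function $W$. Each step multiplies $\int e^{-W}$ by at least $\kappa$, while an explicit change of variables shows that the corresponding integral for the Legendre transform remains at least $|B_{\Lip_0(M)}|$. We then apply Ball's functional form of the Blaschke--Santal\'o inequality to $W$. In Section~\ref{sec:comb} we obtain the lower bound by estimating the volume product of the set of leaves of a comb. In Section~\ref{sec:max} we add two properties of maximizers to those found in \cite{AFGZ}.

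\section{An upper bound for the volume product}\label{sec:upper}

The aim of this section is the following half of Theorem~\ref{th:main}.

\begin{theorem}\label{th:upper}
Every metric space $M$ with $n+1$ points satisfies
\[
\PP(M)\le\frac{(2\pi)^n}{\kappa^{n+1}\,n!}.
\]
\end{theorem}

We pass from bodies to functions by means of the identity
\begin{equation}\label{eq:vol}
\int_{\RR^n}e^{-\norm x}\,dx=n!\,|B_{\FF(M)}|,
\end{equation}
which holds for any norm and its unit ball. The Legendre transform of $W\colon\RR^n\to\RR$ is $W^*(y)=\sup_x(\langle y,x\rangle-W(x))$. We will use the following inequality of Ball.

\begin{proposition}[\cite{Ba}, see also \cite{AKM}]\label{prop:ball}
If $W\colon\RR^n\to\RR$ is even and convex and $e^{-W}$ is integrable, then
\[
\int_{\RR^n}e^{-W}\int_{\RR^n}e^{-W^*}\le(2\pi)^n.
\]
\end{proposition}

We will also use Pr\'ekopa's theorem \cite{Pr} that the marginals of a log-concave function are log-concave.

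\subsection{Deforming the norm}
Consider the function
\[
w(t)=\frac{t^2}{\pi}-|t|,\qquad t\in\RR.
\]
It is even, it decreases on $[0,\pi/2]$ and increases on $[\pi/2,\infty)$, and its minimum is $-\pi/4$. The next lemma rests on the comparison of a log-concave tail with an exponential one, a classical device in reliability theory \cite{BP}.

\begin{lemma}\label{lemma:gain}
Let $W\colon\RR^n\to\RR$ be even and convex with $e^{-W}$ integrable, and let $\xi$ be a non-zero linear functional on $\RR^n$. Then there is $s>0$ such that
\[
\int_{\RR^n}e^{-W(x)-\frac12w(s\xi(x))}\,dx\ge\kappa\int_{\RR^n}e^{-W(x)}\,dx.
\]
\end{lemma}

\begin{proof}
Let $X$ be a random vector with density proportional to $e^{-W}$, let $R=|\xi(X)|$, and put
\[
h(t)=-\log\mathbb P(R>t)=-\log\bigl(2\,\mathbb P(\xi(X)>t)\bigr),\qquad t\ge0.
\]
Pr\'ekopa's theorem, applied to $(x,t)\mapsto e^{-W(x)}\mathbf 1_{\{\xi(x)>t\}}$, shows that $h$ is convex. Since the density of $X$ is positive everywhere, $h$ is an increasing homeomorphism of $[0,\infty)$. Hence $h(R)$ has density $e^{-t}$ on $[0,\infty)$.

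Choose $t_0$ with $h(t_0)=\pi/2$ and let $s=\pi/(2t_0)$. As $h$ is convex and $h(0)=0$, we have
\[
h(t)\le st\le\frac\pi2\quad\text{for }0\le t\le t_0,\qquad\qquad \frac\pi2\le st\le h(t)\quad\text{for }t\ge t_0.
\]
In both cases $w(st)\le w(h(t))$. Therefore
\[
\mathbb E\,e^{-\frac12w(sR)}\ge\mathbb E\,e^{-\frac12w(h(R))}=\int_0^\infty e^{-t-\frac12w(t)}\,dt=\kappa.\qedhere
\]
\end{proof}

\subsection{Stretching the Lipschitz ball}
Let $\Omega$ be the interior of $B_{\Lip_0(M)}$. For $f\in\Omega$ and $0\le i\le n$, define the positive numbers
\begin{equation}\label{eq:slack}
u_i(f)=\min_{j\ne i}\,(d_{i,j}-f_i+f_j),\qquad l_i(f)=\min_{j\ne i}\,(d_{i,j}+f_i-f_j),
\end{equation}
where $j$ ranges over $\{0,\dots,n\}\setminus\{i\}$. They tell how far $f_i$ alone can be raised or lowered before $f$ stops being $1$-Lipschitz. Each constraint involves only two points, so half of this room can be used at all points simultaneously. We write $t^\pm=\max(\pm t,0)$.

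\begin{lemma}\label{lemma:box}
For every $f\in\Omega$ and $x\in\RR^n$,
\[
\norm x\ge\langle f,x\rangle+\frac12\sum_{i=0}^n\bigl(u_i(f)x_i^++l_i(f)x_i^-\bigr).
\]
\end{lemma}

\begin{proof}
For $0\le i\le n$, let $g_i=f_i+u_i(f)/2$ if $x_i\ge0$, and $g_i=f_i-l_i(f)/2$ otherwise. If $i\ne j$, then both $u_i(f)$ and $l_j(f)$ are at most $d_{i,j}-f_i+f_j$, and so
\[
g_i-g_j\le f_i-f_j+\frac{u_i(f)+l_j(f)}2\le d_{i,j}.
\]
Thus $(g_i-g_0)_{i=1}^n\in B_{\Lip_0(M)}$, and $\norm x\ge\sum_{i=1}^n(g_i-g_0)x_i=\sum_{i=0}^ng_ix_i$. This is the stated inequality.
\end{proof}

Next we construct a map that spreads a boundary layer of $\Omega$ into a Gaussian tail. Since $\int_0^\infty e^{-\pi t^2/4}\,dt=1$, for $0<u\le1$ there is a unique $\tau(u)\ge0$ with
\[
\int_{\tau(u)}^\infty e^{-\pi t^2/4}\,dt=u.
\]
We have $\tau(1)=0$ and $\tau'=-e^{\pi\tau^2/4}$. Put $\psi(u)=\tau(u)+u-1$ for $0<u\le1$ and $\psi(u)=0$ for $u\ge1$. On $(0,1]$ we have $\psi'=1-e^{\pi\tau^2/4}$. It follows that $\psi$ is a non-increasing, non-negative $C^1$ function on $(0,\infty)$. Moreover,
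\begin{equation}\label{eq:young}
um+w(m)\ge m\psi(u)-\log(1-\psi'(u))\qquad\text{for all }u>0,\ m\ge0.
\end{equation}
Indeed, for $u\le1$ this is the inequality $m^2/\pi\ge m\tau(u)-\pi\tau(u)^2/4$, and for $u\ge1$ it reads $(u-1)m+m^2/\pi\ge0$.

Given $s_0,\dots,s_n>0$, define for $f\in\Omega$ and $0\le i\le n$
\begin{align*}
Y_i(f)&=\frac{s_i}2\left(\psi\Bigl(\frac{u_i(f)}{s_i}\Bigr)-\psi\Bigl(\frac{l_i(f)}{s_i}\Bigr)\right),\\
\alpha_i(f)&=-\frac12\left(\psi'\Bigl(\frac{u_i(f)}{s_i}\Bigr)+\psi'\Bigl(\frac{l_i(f)}{s_i}\Bigr)\right)\ge0.
\end{align*}
Then, for every $t\in\RR$,
\begin{equation}\label{eq:one}
u_i(f)t^++l_i(f)t^-+w(s_it)\ge2Y_i(f)\,t-\log(1+2\alpha_i(f)).
\end{equation}
For $t\ge0$, this follows from \eqref{eq:young} with $m=s_it$ and $u=u_i(f)/s_i$, because $s_i\psi(u)\ge2Y_i(f)$ and $1-\psi'(u)\le1+2\alpha_i(f)$. For $t<0$, take $m=-s_it$ and $u=l_i(f)/s_i$, and use $s_i\psi(u)\ge-2Y_i(f)$ instead.

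Our change of variables is the map $T\colon\Omega\to\RR^n$ given by
\[
(Tf)_i=f_i+Y_i(f)-Y_0(f),\qquad1\le i\le n.
\]
To estimate its Jacobian we need an inequality for determinants.

\begin{lemma}\label{lemma:det}
Let $D=\diag(\alpha_0,\dots,\alpha_n)$ with $\alpha_i\ge0$. Let $S$ be an $(n+1)\times(n+1)$ matrix with non-negative entries, zero diagonal and row sums equal to $1$. Then
\[
\det(I+D-DS)\ge\prod_{i=0}^n\sqrt{1+2\alpha_i}.
\]
\end{lemma}

\begin{proof}
Write $\beta_i=\sqrt{1+2\alpha_i}$, so that $(1+\alpha_i)^2=\alpha_i^2+\beta_i^2$. The determinant is an affine function of each row of $S$, and each row ranges over a simplex. We may therefore assume that row $i$ has a single non-zero entry, equal to $1$, in a position $\sigma(i)\ne i$.

If $i$ is not in the range of $\sigma$, then the only non-zero entry in column $i$ of $I+D-DS$ is the diagonal one, $1+\alpha_i\ge\beta_i$. Expanding along this column leaves a matrix of the same form on the remaining indices. After repeating this step, we may assume that $\sigma$ is a permutation without fixed points. The determinant is then the product, over the cycles $C$ of $\sigma$, of the numbers $\prod_{i\in C}(1+\alpha_i)-\prod_{i\in C}\alpha_i$. Fix a cycle $C$ and $k\in C$. The set $C'=C\setminus\{k\}$ is not empty, so by the Cauchy--Schwarz inequality
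\[
\prod_{i\in C}(1+\alpha_i)^2\ge(\alpha_k^2+\beta_k^2)\Bigl(\prod_{i\in C'}\alpha_i^2+\prod_{i\in C'}\beta_i^2\Bigr)\ge\Bigl(\prod_{i\in C}\alpha_i+\prod_{i\in C}\beta_i\Bigr)^2.
\]
Hence the factor corresponding to $C$ is at least $\prod_{i\in C}\beta_i$.
\end{proof}

\begin{lemma}\label{lemma:map}
For any $s_0,\dots,s_n>0$, the map $T$ is injective. Outside a finite union of hyperplanes, it is of class $C^1$ and its derivative satisfies
\[
\det T'(f)\ge\prod_{i=0}^n\sqrt{1+2\alpha_i(f)}.
\]
\end{lemma}

\begin{proof}
Suppose that $Tf=Tg$. Then the number $c=f_i-g_i+Y_i(f)-Y_i(g)$ does not depend on $i\in\{0,\dots,n\}$. Choose $i$ for which $f_i-g_i$ is largest. Then $f_i-f_j\ge g_i-g_j$ for all $j$, so $u_i(f)\le u_i(g)$ and $l_i(f)\ge l_i(g)$. As $\psi$ is non-increasing, $Y_i(f)\ge Y_i(g)$, and hence $c\ge\max_j(f_j-g_j)$. Exchanging $f$ and $g$ gives $c\le\min_j(f_j-g_j)$. Thus $f_j-g_j$ does not depend on $j$. Since $f_0=g_0=0$, we get $f=g$.

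Now let $f\in\Omega$ lie outside the hyperplanes $f_j-f_k=d_{i,j}-d_{i,k}$, where $i,j,k$ are distinct. Then the two minima in \eqref{eq:slack} are attained at unique indices $p(i)\ne i$ and $q(i)\ne i$, respectively, and so $T$ is $C^1$ near $f$. Regard $f_0$ as a free variable for a moment. The same formulas define a map $\widetilde T=\operatorname{id}+(Y_0,\dots,Y_n)$ near $f$ in $\RR^{n+1}$. Its derivative sends $v\in\RR^{n+1}$ to the vector with coordinates
\[
v_i-\frac12\psi'\Bigl(\frac{u_i(f)}{s_i}\Bigr)(v_i-v_{p(i)})-\frac12\psi'\Bigl(\frac{l_i(f)}{s_i}\Bigr)(v_i-v_{q(i)}),\qquad0\le i\le n.
\]
Since $\psi'\le0$, this derivative has the form $I+D-DS$ of Lemma~\ref{lemma:det}, with $\alpha_i=\alpha_i(f)$. It fixes the vector $\mathbf 1=(1,\dots,1)$. The map it induces on $\RR^{n+1}/\RR\mathbf 1$ is $T'(f)$, once the quotient is identified with $\RR^n$ through $v\mapsto(v_i-v_0)_{i=1}^n$. Hence $\det T'(f)=\det\widetilde T'(f)$, and Lemma~\ref{lemma:det} gives the result.
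\end{proof}

We can now combine the two constructions.

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We define even convex functions $W_0,\dots,W_{n+1}\colon\RR^n\to\RR$, with $W_k(x)\ge\norm x-k\pi/8$, and numbers $s_0,\dots,s_n>0$. Let $W_0(x)=\norm x$. Given $W_k$ with $k\le n$, let $s_k$ be the number provided by Lemma~\ref{lemma:gain} for $W_k$ and $\xi(x)=x_k$. Let $W_{k+1}$ be the largest convex function below
\[
x\mapsto W_k(x)+\tfrac12w(s_kx_k).
\]
The displayed function is finite and even, and it lies above the convex function $\norm x-(k+1)\pi/8$. So $W_{k+1}$ has the required properties, and $\int e^{-W_{k+1}}\ge\kappa\int e^{-W_k}$. Put $W=W_{n+1}$. By \eqref{eq:vol},
\begin{equation}\label{eq:primal}
\int_{\RR^n}e^{-W}\ge\kappa^{n+1}\,n!\,|B_{\FF(M)}|.
\end{equation}

Let $Y_i$, $\alpha_i$ and $T$ be the maps associated with these numbers $s_0,\dots,s_n$.

\begin{claim}\label{cl:minorant}
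For $0\le k\le n+1$, $f\in\Omega$ and $x\in\RR^n$,
\[
W_k(x)\ge\langle f,x\rangle+\sum_{i=0}^{k-1}\Bigl(Y_i(f)x_i-\frac12\log(1+2\alpha_i(f))\Bigr)+\frac12\sum_{i=k}^n\bigl(u_i(f)x_i^++l_i(f)x_i^-\bigr).
\]
\end{claim}

Fix $f$ and denote the right-hand side by $L_k(x)$. The inequality $W_0\ge L_0$ is Lemma~\ref{lemma:box}. If $W_k\ge L_k$, then \eqref{eq:one} with $i=k$ and $t=x_k$ gives
\[
W_k(x)+\tfrac12w(s_kx_k)\ge L_k(x)+\tfrac12w(s_kx_k)\ge L_{k+1}(x).
\]
The function $L_{k+1}$ is convex, so $W_{k+1}\ge L_{k+1}$. The claim follows by induction.

Since $\sum_{i=0}^nx_i=0$, we have $\langle f,x\rangle+\sum_{i=0}^nY_i(f)x_i=\langle Tf,x\rangle$. Thus the case $k=n+1$ of Claim~\ref{cl:minorant} says that
\[
W^*(Tf)\le\frac12\sum_{i=0}^n\log(1+2\alpha_i(f))\qquad\text{for all }f\in\Omega.
\]
Let $\Omega'$ be the open set obtained from $\Omega$ by removing the hyperplanes of Lemma~\ref{lemma:map}. By that lemma, $T$ is a diffeomorphism from $\Omega'$ onto its image, and $e^{-W^*(Tf)}\det T'(f)\ge1$ on $\Omega'$. Consequently,
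\begin{equation}\label{eq:dual}
\int_{\RR^n}e^{-W^*}\ge\int_{\Omega'}e^{-W^*(Tf)}\det T'(f)\,df\ge|\Omega'|=|B_{\Lip_0(M)}|.
\end{equation}
Multiplying \eqref{eq:primal} by \eqref{eq:dual} and using Proposition~\ref{prop:ball}, we obtain $\kappa^{n+1}\,n!\,\PP(M)\le(2\pi)^n$.
\end{proof}

\section{The special case of a comb}\label{sec:comb}

Let $M_n=\{a_0,\dots,a_n\}$ be the metric space with
\[
d_{i,j}=4+|i-j|\qquad\text{for }i\ne j.
\]
It is the set of leaves of a comb. This is the weighted tree formed by a path $b_0,\dots,b_n$ with edges of length $1$, together with the edges $\{a_i,b_i\}$ of length $2$. The following result completes the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:comb}
For every $n\ge1$ we have $n!\,\PP(M_n)\ge\frac45\left(128/z^2\right)^n$.
\end{theorem}

We first write down the norm. The free space over a subset of a metric space embeds isometrically into the free space over the whole space \cite{We}. In the free space over a finite weighted tree, the vectors $(\delta(a)-\delta(b))/d(a,b)$, one for each edge $\{a,b\}$, are isometrically equivalent to the unit vector basis of an $\ell_1$-space; see \cite{Go} or \cite[Section~2]{AFGZ}. Here $\delta(a)$ is the evaluation at $a$. Given $x\in\RR^n$, put $y_k=x_k+\dots+x_n$ for $1\le k\le n$, and $y_0=y_{n+1}=0$. Then $x_k=y_k-y_{k+1}$ for $0\le k\le n$, and
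\[
\sum_{i=0}^nx_i\delta(a_i)=\sum_{k=1}^ny_k\bigl(\delta(b_k)-\delta(b_{k-1})\bigr)+\sum_{i=0}^nx_i\bigl(\delta(a_i)-\delta(b_i)\bigr).
\]
Hence $\FF(M_n)$ is isometric to $\RR^n$ with the norm
\[
N(y)=\sum_{k=1}^n|y_k|+2\sum_{k=0}^n|y_k-y_{k+1}|.
\]
Let $B$ be the unit ball of $N$, so that $\PP(M_n)=|B||B^\circ|$. We treat the two factors separately.

\begin{claim}\label{cl:zonotope}
$|B^\circ|=2^n(4^{n+1}-1)/3$.
\end{claim}

\begin{proof}
Put $e_0=e_{n+1}=0$. List the vectors $e_k$, $1\le k\le n$, with weight $1$, and the vectors $e_k-e_{k+1}$, $0\le k\le n$, with weight $2$. Denote these $2n+1$ vectors by $v_r$ and their weights by $c_r$. Then $B^\circ$ is the zonotope $\sum_rc_r[-v_r,v_r]$, and the volume formula for zonotopes \cite{Sh} gives
\[
|B^\circ|=2^n\sum_{\#J=n}|\det(v_r)_{r\in J}|\prod_{r\in J}c_r.
\]
The $v_r$ are the columns of the incidence matrix of a directed graph with one row removed. So every determinant in this sum is $0$ or $\pm1$, and its absolute value equals its square. By the Cauchy--Binet formula, the sum is $\Delta_n=\det\sum_rc_rv_rv_r^{\mathsf T}$. This matrix is tridiagonal, with $5$ on the diagonal and $-2$ next to it. Thus $\Delta_n=5\Delta_{n-1}-4\Delta_{n-2}$, with $\Delta_0=1$ and $\Delta_1=5$, which gives $\Delta_n=(4^{n+1}-1)/3$.
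\end{proof}

For the other factor we use the standard transfer operator method.

\begin{claim}\label{cl:transfer}
$n!\,|B|\ge\dfrac{8}{z^2-16}\left(\dfrac{16}{z^2}\right)^n$.
\end{claim}

\begin{proof}
On the Hilbert space $H=L_2(\RR,e^{-|t|}dt)$, consider the operator
\[
A\phi(s)=\int_\RR e^{-2|s-t|}\phi(t)e^{-|t|}\,dt.
\]
It is bounded and self-adjoint. It is also positive semidefinite, because the function $g(t)=e^{-2|t|}$ has a positive Fourier transform. By the definition of $N$,
\[
n!\,|B|=\int_{\RR^n}e^{-N(y)}\,dy=\langle A^{n-1}g,g\rangle_H.
\]

Let $\varphi(t)=J_4(ze^{-|t|/2})$. Bessel's equation $r^2J_4''+rJ_4'+(r^2-16)J_4=0$ shows that
\begin{equation}\label{eq:ode}
4\varphi-\varphi''=\frac{z^2}4e^{-|t|}\varphi
\end{equation}
for $t\ne0$. Since $J_4'(z)=0$, both one-sided derivatives of $\varphi$ vanish at $0$. So $\varphi$ is a bounded $C^2$ solution of \eqref{eq:ode} on $\RR$. For a bounded continuous $F$, the only bounded solution of $4\phi-\phi''=F$ is $\frac14g*F$. Therefore $A\varphi=\lambda\varphi$, where $\lambda=16/z^2$. In particular,
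\[
\langle g,\varphi\rangle_H=A\varphi(0)=\lambda J_4(z).
\]
Bessel's equation also shows that $2rJ_4(r)^2$ is the derivative of $r^2J_4'(r)^2+(r^2-16)J_4(r)^2$. Substituting $r=ze^{-|t|/2}$, we get
\[
\norm\varphi_H^2=\frac4{z^2}\int_0^zrJ_4(r)^2\,dr=2(1-\lambda)J_4(z)^2.
\]
Finally, $A^{n-1}$ is positive semidefinite and leaves the orthogonal complement of $\varphi$ invariant. Thus
\[
\langle A^{n-1}g,g\rangle_H\ge\lambda^{n-1}\frac{\langle g,\varphi\rangle_H^2}{\norm\varphi_H^2}=\frac{\lambda^{n+1}}{2(1-\lambda)}=\frac{8\lambda^n}{z^2-16}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comb}]
By Claim~\ref{cl:zonotope}, $|B^\circ|\ge\frac54\,8^n$ for $n\ge1$. Together with Claim~\ref{cl:transfer}, this gives
\[
n!\,\PP(M_n)\ge\frac{10}{z^2-16}\left(\frac{128}{z^2}\right)^n.
\]
The first factor exceeds $4/5$, since $16<z^2<28.5$.
\end{proof}

\section{Further properties of maximizers}\label{sec:max}

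It was shown in \cite[Section~5.2]{AFGZ} that $K_{n+1}$ is not a maximizer for $n\ge3$. Theorem~\ref{th:comb} implies that for large $n$ no small perturbation of $K_{n+1}$ is a maximizer either.

\begin{proposition}
If $n$ is large enough and $M$ is a metric space with $n+1$ points such that $\PP(M)=\PP_n$, then $\max_{i\ne j}d_{i,j}>1.13\,\min_{i\ne j}d_{i,j}$.
\end{proposition}

\begin{proof}
Rescale the metric so that the smallest distance is $1$, and let $R$ be the largest one. Then $B_{\FF(M)}\subset B_{\FF(K_{n+1})}$ and $B_{\Lip_0(M)}\subset R\,B_{\Lip_0(K_{n+1})}$, where all distances in $K_{n+1}$ equal $1$. Hence
\[
\tfrac45(4.526)^n\le n!\,\PP(M)\le R^n(n+1)\binom{2n}n\le(n+1)(4R)^n.
\]
As $4.526/4>1.13$, the assertion follows.
\end{proof}

Our last result says that maximality passes to subsets with one point fewer, up to a factor that does not depend on the dimension. The proof compares a first moment with a central section, an idea that appears, in the opposite direction, in the proof of Mahler's conjecture for zonoids by Gordon, Meyer and Reisner \cite{GMR}.

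\begin{proposition}
Let $M$ be a metric space with $n+1\ge3$ points such that $\PP(M)=\PP_n$. Then, for every $a\in M$,
\[
\PP(M\setminus\{a\})\ge\frac n8\,\PP_n\ge\frac12\,\PP_{n-1}.
\]
\end{proposition}

\begin{proof}
The second inequality follows from \eqref{eq:diamond}, because a two-point space has volume product $4$. The volume product does not depend on the base point, so for the first inequality we may assume that $a=a_n$. Put $M'=M\setminus\{a_n\}$.

Let $d^t$ be obtained from $d$ by adding $t$ to all the distances between $a_n$ and the other points. All triangle inequalities between distinct points of a maximizer are strict \cite[Section~5.1]{AFGZ}. So there is $\varepsilon>0$ such that $d^t$ is a metric for $|t|\le\varepsilon$. Let $Q_t$ be the unit ball of $\Lip_0(M,d^t)$. It projects onto $B_{\Lip_0(M')}$ along $e_n$, and its fiber over $f$ is the non-empty interval
\[
\Bigl[\max_{j<n}(f_j-d_{n,j})-t,\ \min_{j<n}(f_j+d_{n,j})+t\Bigr].
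\]
Hence $Q_t=Q_{-\varepsilon}+(t+\varepsilon)[-e_n,e_n]$. It follows that the norm of $\FF(M,d^t)$ is $\norm x+t|x_n|$, and by \eqref{eq:vol}
\[
n!\,\PP(M,d^t)=\bigl(|B_{\Lip_0(M)}|+2t|B_{\Lip_0(M')}|\bigr)\int_{\RR^n}e^{-\norm x-t|x_n|}\,dx.
\]
Let $\rho$ be the density of $x_n$ under the probability measure proportional to $e^{-\norm x}dx$. The derivative of the last expression vanishes at $t=0$, and $B_{\FF(M')}$ is the section of $B_{\FF(M)}$ by $\{x_n=0\}$. These two facts give
\[
\int_\RR|r|\rho(r)\,dr=\frac{2|B_{\Lip_0(M')}|}{|B_{\Lip_0(M)}|}\qquad\text{and}\qquad\rho(0)=\frac{|B_{\FF(M')}|}{n|B_{\FF(M)}|}.
\]
The density $\rho$ is even and log-concave, so $\rho\le\rho(0)$. Therefore
\[
\int_\RR|r|\rho(r)\,dr\ge\int_0^\infty(1-2\rho(0)r)^+\,dr=\frac1{4\rho(0)}.
\]
Combining the last two displays, we obtain $8\,\PP(M')\ge n\,\PP(M)$.
\end{proof}

\end{document}
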